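\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm,bm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}

\title{\bf CONSERVATION LAWS AND EXACT GROWTH RATES WITHIN REAL HILBERT SPACE QUANTUM MECHANICS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Complex and quaternionic potentials add source terms to the continuity equation of real Hilbert space quantum mechanics. We determine when these terms can be removed, and which growth and decay rates of expectation values they produce. The main result is a converse to the continuity equation for Schr\"odinger operators with non-hermitian matrix potentials: a bound on the growth rates holds in every real confining potential if and only if it follows from local balance laws for non-negative densities. From the same argument we obtain the exact set of rates of the complex, the left quaternionic and the right quaternionic wave equations. We also give exact forms of the classical limit, the Lorentz force and the Virial theorem, and decide when they are conservative. The right equation can never be purely dissipative, and it admits conservative imaginary vector potentials that are not pure gauge, all of which we list.

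\vspace{2mm}

\noindent keywords: quantum mechanics; real Hilbert space; non-hermitian operators; conservation laws

\vspace{1mm}

\noindent pacs numbers: 03.65.Ca; 03.65.Db; 02.30.Tb.
\end{abstract}

\vspace{5mm}
\hrule
\tableofcontents
\vspace{5mm}
\hrule

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{INTRODUCTION}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When a physical theory is generalized, new terms appear in its equations. Some of them describe new phenomena, while others only show that a familiar quantity needs a new definition. A source term in a continuity equation can be of either kind. It may mean that states grow or decay, or it may mean that the wrong density has been chosen. Writing down the term does not tell the two situations apart.

The question is central to quantum mechanics in a real Hilbert space. This formalism was proposed by Giardino \cite{G18,G20} in response to the failure of the Ehrenfest theorem in anti-hermitian quaternionic quantum mechanics (Sec.~4.4 of \cite{Adler}), and it admits non-hermitian complex and quaternionic potentials. Extending \cite{GVir}, reference \cite{G25} examines the continuity equation, the classical limit, the expectation value dynamics, the Lorentz force and the Virial theorem for three wave equations. It associates the imaginary parts of the potentials with non-stationary processes, and argues on physical grounds that the resulting source terms cannot be removed. Later articles treat cavities, angular momentum and oscillators \cite{Gcav,Gang,Gosc}. For complex electromagnetic couplings, Sen and Leifer \cite{SL} restore conservation by means of a density that depends on pilot-wave trajectories, and thus on the history of the state.

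Here we settle the question for all smooth bounded potentials. We fix the non-hermitian potentials, place the particle in an arbitrary real confining potential, and consider the closure $\Sigma$ of the set of growth rates of its modes. Theorem~\ref{main} shows that $\sup\Sigma$ is exactly the best bound provided by continuity equations. For the three equations of \cite{G25} we find the whole of $\Sigma$. In the complex and left cases it is either the real line or the closed range of one imaginary component of the scalar potential (Corollary~\ref{scalar} and Theorem~\ref{left}). In the right case it is a symmetric set $\Gamma_-\le|\gamma|\le\Gamma_+$ with explicit end points (Theorem~\ref{right}). These results tell us precisely when the source terms can be removed. They also identify the range of validity of the commutator law applied in \cite{G25}, which in general needs an additional term.

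The problem belongs to non-hermitian quantum mechanics as well. For a single Hamiltonian, a real spectrum is related to a conserved metric, which is usually non-local \cite{SGH,Mos}. It is also well known that an imaginary vector potential can be removed when it is a gradient, and that an imaginary flux through a ring produces complex energies \cite{HN,Kre}; a recent lattice version is \cite{WZEB}. The closest converse statement known to us is due to Al Ahmadieh \cite{AA}: if $\det(M+\mathrm{diag}(x_1,\dots,x_n))$ is a real stable polynomial, then $M$ is block triangular, with diagonal blocks that are hermitian up to diagonal equivalence. This corresponds to a finite lattice with one component per site and zero growth rate. Theorem~\ref{main} covers continuous space, any number of components and any rate. Its proof adapts a separation argument from robust control \cite{Sha,Ran}, the approximation of graphs by thin structures \cite{KZ,RS,EP}, and the smoothing of singular measures \cite{Zhi}. The versions that we need are proved below.

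The next three sections treat the complex, left and right equations under the same headings. The first one contains the general theorem, on which the other two depend.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{COMPLEX SOLUTION\label{CS}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section the wave function has $N$ complex components. The complex theory of \cite{G25} is the case $N=1$, and the right quaternionic theory will be a special case of $N=2$. We use units where $\hbar=2m=q/c=1$. For a matrix or operator, $\im M=(M-M^\dagger)/2i$. Sesquilinear forms are linear in the second argument.

\paragraph{COMPLEX DYNAMICS} The wave equation on $\R^3$ is
\begin{equation}\label{wave}
i\partial_t\psi=H\psi,\qquad H=\Pi^2+U+V,\qquad \bm\Pi=-i\bm D,\qquad \bm D=\bm\nabla-i\bm A .
\end{equation}
The potentials $A_1,A_2,A_3$ and $U$ are arbitrary complex $N\times N$ matrix functions. Throughout the article these potentials, and their quaternionic counterparts, are time independent, smooth, and bounded together with all derivatives. The function $V$ is a \emph{trap}: a smooth real scalar function with polynomially bounded derivatives, such that $V\ge c|x|^2-C$ for some $c,C>0$.

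The operator $H$ differs from $-\nabla^2+V$ by a first order operator with bounded coefficients. It is therefore m-sectorial, with compact resolvent and form core $C_c^\infty$ (Chapter VI of \cite{Kato}). An eigenfunction $H\psi=\lambda\psi$ gives a \emph{mode} $e^{-i\lambda t}\psi$, whose \emph{rate} is $\gamma=\im\lambda$. In a mode, the expectation value of every time independent linear operator is proportional to $e^{2\gamma t}$. For fixed $\bm A$ and $U$ we define
\begin{equation}
\Sigma=\overline{\{\,\im\lambda:\ \lambda\mbox{ is an eigenvalue of $H$ for some trap }V\,\}}\ \subset\ \R .
\end{equation}
Since constants can be added to $V$, the closure of the union of all the spectra is $\R+i\Sigma$.

A function is \emph{regular} if it is smooth and decays, with all derivatives, faster than every exponential. The dynamical laws below refer to solutions that are $C^1$ in time with values in this space. Modes are regular, by Agmon's argument \cite{Agmon}. Indeed, pair the eigenvalue equation with $e^{2\varphi}\psi$, where $\varphi=\beta\min(|x|,n)$, and absorb the first order terms into the kinetic term. This gives $\int e^{2\varphi}(V-C_\beta)|\psi|^2dx\le0$ with $C_\beta$ independent of $n$. Hence $e^{\beta|x|}\psi\in L^2$ for every $\beta$, and interior elliptic estimates on unit balls give the decay of the derivatives.

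Let $G(x)$ be a smooth hermitian matrix whose derivatives grow at most exponentially. We use the real expectation value
\begin{equation}\label{expv}
\langle\mathcal O\rangle_G=\re\int\psi^\dagger G\,\mathcal O\psi\,dx ,
\end{equation}
which is that of \cite{G25} when $G=1$.

\paragraph{CONTINUITY EQUATION} Define the hermitian matrices
\begin{equation}
\bm R_G=\bm\nabla G-2\im(G\bm A),\qquad S_G=\im(GU).
\end{equation}
The product rule can be written as
\begin{equation}\label{leib}
\bm\nabla(\psi^\dagger G\phi)=(\bm D\psi)^\dagger G\phi+\psi^\dagger G\bm D\phi+\psi^\dagger\bm R_G\,\phi .
\end{equation}
Set $\rho_G=\psi^\dagger G\psi$ and $\bm J_G=2\re(\psi^\dagger G\,\bm\Pi\psi)$. The wave equation gives $\partial_t\rho_G=2\im(\psi^\dagger G\,\Pi^2\psi)+2\psi^\dagger S_G\psi$. Applying (\ref{leib}) to $\phi=\Pi_k\psi$, we obtain
\begin{equation}\label{cont}
\partial_t\rho_G+\bm\nabla\cdot\bm J_G=\mathsf g_G,\qquad
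\mathsf g_G=2\psi^\dagger S_G\psi+2\re\big(\psi^\dagger\bm R_G\cdot\bm\Pi\psi\big).
\end{equation}
For $N=1$ and $G=1$ these are the two non-conservative terms of \cite{G25}.

The condition $\bm R_G=0$ has a geometric meaning. For a polygonal path $c$, the \emph{transport} $P_c$ is the final value of the solution of $P'=i(\bm A\cdot c')P$ that starts at the identity. We use the following terms.
\begin{itemize}
\item A \emph{subsystem} is a family of non-zero subspaces $E(x)\subset\C^N$ that are mapped onto each other by all transports and satisfy $U(x)E(x)\subset E(x)$. The potentials are \emph{irreducible} if the only subsystem is $\C^N$.
\item A \emph{weight} on $E$ is a family of hermitian forms $G_x$ on $E(x)$ that is preserved by all transports. Its \emph{source} is the hermitian form $S_G(f,f)=\im G(f,Uf)$.
\end{itemize}
Inequalities between these forms are meant at every point. By (\ref{leib}), the weights on $\C^N$ are the solutions of $\bm R_G=0$. Transport along rays from the origin shows that subsystems and weights are smooth, that weights grow at most exponentially, and that the weights on $E$ form a real vector space of finite dimension.

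If $P_s$ is the transport over a distance $s$ in the $k$-th direction, then $D_k\psi$ is the derivative of $P_s^{-1}\psi$ at $s=0$. Thus $\bm D$ preserves functions with values in $E$, and for them (\ref{leib}) and (\ref{cont}) hold with $\bm R_G=0$ for every weight on $E$. In particular, a mode of rate $\gamma$ with values in $E$ satisfies
\begin{equation}\label{bal}
\int\big(\gamma G-S_G\big)(\psi,\psi)\,dx=0 .
\end{equation}

\paragraph{NON-STATIONARY STATES} The balance (\ref{bal}) restricts the rates independently of the trap. Our main result says that it accounts for every upper bound of this kind.

\begin{theorem}\label{main}
Let $\gamma\in\R$.
\begin{enumerate}
\item[(a)] If $\gamma\notin\Sigma$, every subsystem carries a non-zero weight, possibly indefinite, with $S_G\le\gamma G$.
\item[(b)] $\sup\Sigma\le\gamma$ if and only if every subsystem carries a non-zero weight $G\ge0$ with $S_G\le\gamma G$.
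\item[(c)] $\Sigma=\{0\}$ if and only if every subsystem carries a non-zero weight $G\ge0$ with $S_G=0$.
\item[(d)] For irreducible potentials the weights in (b) and (c) are positive definite, and
\begin{equation}\label{minimax}
\sup_V\ \sup_{\lambda\in\mathrm{spec}\,H}\ \im\lambda\;=\;\min_{G>0,\ \bm R_G=0}\ \ \sup_{x\in\R^3}\ \lambda_{\max}\big(G^{-1}S_G\big),
\end{equation}
where a minimum over the empty set is $+\infty$.
\end{enumerate}
\end{theorem}

The proof passes through finite models. A \emph{network} consists of sites $x_1,\dots,x_n\in\R^3$, which may coincide, and finitely many links. A link $e$ is a polygonal path from a site $l$ to a site $k$, possibly with $k=l$, together with an amplitude $b_e\in\C$. The matrix of the network acts on $\C^n\otimes\C^N$ and is
\begin{equation}\label{net}
M=K+\bigoplus_kU(x_k),\qquad
K=\sum_e\Big(b_e\,|k\rangle\langle l|\otimes P_e+\bar b_e\,|l\rangle\langle k|\otimes P_e^{-1}\Big).
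\end{equation}
The first lemma builds a network whenever there is no suitable weight. The second one reproduces its eigenvalues with traps.

\begin{lemma}\label{alg}
If a subsystem $E$ carries no non-zero weight with $S_G\le\gamma G$, then $i\gamma$ is an eigenvalue of the matrix of some network.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the space of weights on $E$. Each point $x$ and vector $f\in E(x)$ define a linear functional
\[
\ell_{x,f}(G)=\im G\big(f,(i\gamma-U(x))f\big)=(\gamma G-S_G)(f,f)
\]
on $\mathcal W$. The finite sums of these functionals form a convex cone. In finite dimension, a proper convex cone lies in a closed half space, and here that would give a non-zero weight with $S_G\le\gamma G$. The cone is therefore the whole dual space.

Take a basis of $E(0)$, and place its vectors at separate sites located at the origin. The negative of the sum of their functionals lies in the cone. We can thus extend the list to pairs $(x_k,f_k)$, $1\le k\le n$, such that
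\begin{equation}\label{zero}
\sum_k\im G(f_k,f_k')=0\quad\mbox{for all }G\in\mathcal W,\qquad\mbox{where}\quad f_k'=\big(i\gamma-U(x_k)\big)f_k .
\end{equation}
It remains to choose links such that $Kf=f'$, because then $Mf=i\gamma f$ and $f\neq0$.

As the links vary, the vectors $Kf$ form a real subspace of $\bigoplus_kE(x_k)$. Let $y\in\bigoplus_kE(x_k)$ satisfy $\re(y^\dagger Kf)=0$ for all $K$. It suffices to prove that $\re(y^\dagger f')=0$. Taking one link along a path $c$ from site $l$ to site $k$, with an arbitrary complex amplitude, we find
\begin{equation}\label{skew}
y_k^\dagger P_cf_l=-\,\overline{y_l^\dagger P_c^{-1}f_k}.
\end{equation}
Fix a point $x$. The vectors $P_cf_k$, where $c$ runs over paths from $x_k$ to $x$, span $E(x)$. Define
\[
B_x(P_cf_k,g)=y_k^\dagger P_c^{-1}g,\qquad g\in E(x).
\]
For $g=P_{c'}f_l$, relation (\ref{skew}) turns the right hand side into $-\overline{y_l^\dagger P_{c'}^{-1}(P_cf_k)}$, which is an antilinear function of the vector $P_cf_k$. Hence $B_x$ extends to a well defined sesquilinear form on $E(x)$, and the same relation shows that it is skew-hermitian. It is preserved by transport by construction. So $G=iB$ is a weight, and (\ref{zero}) gives
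\[
\re(y^\dagger f')=\re\sum_kB(f_k,f_k')=\sum_k\im G(f_k,f_k')=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{ana}
If $\lambda$ is an eigenvalue of the matrix of a network, then $\im\lambda\in\Sigma$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is closed, we may move $\lambda$ by an arbitrarily small amount in each of the following steps.

\emph{Step 1: real amplitudes and disjoint links.} Replace each site by two copies, and each amplitude $b=b'+ib''$ by four links along the same path, whose amplitudes are the entries of
\[
T=\begin{pmatrix}b'&-b''\\ b''&b'\end{pmatrix}.
\]
The vector $(1,-i)$ is an eigenvector of $T$ with eigenvalue $b$, and of its transpose with eigenvalue $\bar b$. So $\lambda$ remains an eigenvalue. Discard the links of zero amplitude. Give each path at least two intermediate vertices, and move all sites and vertices slightly into general position. In $\R^3$ the segments then have positive length and meet only at common ends. Transports, and hence eigenvalues, depend continuously on the vertices.

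\emph{Step 2: wires.} Let $X$ be the union of the sites and links, and let $L_e$ be the length of the link $e$. For a large integer $p$, set
\[
\omega_eL_e=2\pi p-\frac\pi2\sgn b_e,\qquad \sigma_e=\frac{|b_e|}{\omega_e},\qquad
\mu=\sum_k\delta_{x_k}+\sum_e\sigma_e\,ds_e ,
\]
where $ds_e$ is arc length on $e$. Let $v=-\omega_e^2$ on the link $e$, and $v=0$ at the sites. Write $\widetilde{\bm D}=\bm\nabla-i\bm A^\dagger$, and let $H^1(X)$ be the space of continuous functions on $X$ that are $H^1$ on each segment. The form
\begin{equation}\label{wire}
\sum_e\sigma_e\int_e(\widetilde D_sg)^\dagger D_sf\,ds+\int g^\dagger(U+v)f\,d\mu
\end{equation}
on $H^1(X)$ defines an m-sectorial operator $H_X$ in $L^2(\mu)$ with compact resolvent. The equation $H_Xf=zf$ means that $-D_s^2f+(U-\omega_e^2-z)f=0$ on each link, and that
\begin{equation}\label{vertex}
\big(U(x_k)-z\big)f(x_k)-\sum\sigma_eD_{\rm out}f(x_k)=0 .
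\end{equation}
Here the sum runs over the ends of links at $x_k$, and the derivative points away from $x_k$.

On a link from $l$ to $k$ write $f=P(s)\phi(s)$, where $P(s)$ is the transport from $x_l$. Then
\[
\phi''+\omega_e^2\phi=(P^{-1}UP-z)\phi .
\]
By variation of constants, the transfer matrix of $(\phi,\phi'/\omega_e)$ is the rotation by $\omega_eL_e$ up to an error $O(1/p)$, which is analytic and locally uniform in $z$. Since $\cos\omega_eL_e=0$ and $\sin\omega_eL_e=-\sgn b_e$, the end values determine the solution for large $p$, and
\[
-\sigma_eD_{\rm out}f(x_k)=b_eP_ef(x_l)+O(1/p),\qquad
-\sigma_eD_{\rm out}f(x_l)=b_eP_e^{-1}f(x_k)+O(1/p),
\]
with errors linear in the end values. So (\ref{vertex}) has a non-zero solution exactly when $\det\big(M-z+O(1/p)\big)=0$. By Hurwitz's theorem, $H_X$ has an eigenvalue close to $\lambda$. We fix $p$ and call this eigenvalue $\lambda$ again.

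\emph{Step 3: the traps.} Let $\eta_\ep$ be the centered Gaussian probability density of covariance $\ep^2$ on $\R^3$, and put
\begin{equation}\label{trap}
w=\mu*\eta_\ep,\qquad v_\ep=\frac{(v\mu)*\eta_\ep}{w},\qquad V_\ep=v_\ep+\frac{\nabla^2\sqrt w}{\sqrt w}.
\end{equation}
We have $|v_\ep|\le\max|v|$. Moreover $w=e^{-|x|^2/2\ep^2}Z$, where $Z$ is the Laplace transform of a positive measure of compact support. For fixed $\ep$, all derivatives of $\log Z$ and of $v_\ep$ are therefore bounded. So $V_\ep=|x|^2/4\ep^4+O(1+|x|)$ is a trap.

The substitution $\psi=\sqrt w f$ turns $H$, with $V=V_\ep$, into a unitarily equivalent operator $H_\ep$ in $L^2(w\,dx)$. Its form is
\begin{equation}\label{thick}
\int\Big[(\widetilde{\bm D}g)^\dagger\cdot\bm Df+g^\dagger(U+v_\ep)f\Big]w\,dx .
\end{equation}
For $g=f$, the real part is at least $\frac12\|\bm\nabla f\|_w^2-C\|f\|_w^2$, with $C$ independent of $\ep$.

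\emph{Step 4: compactness.} Suppose that along a sequence $\ep\to0$ we have $z_\ep\to z$ and
\[
(H_\ep-z_\ep)f_\ep=F+r_\ep,\qquad \|f_\ep\|_w\le C,\qquad \|r_\ep\|_w\to0,
\]
with a fixed $F\in C_c^\infty$. We claim that, along a subsequence, $\|f_\ep\|_w\to\|f\|_\mu$ for some solution of $(H_X-z)f=F|_X$.

By Step 3, $\|\bm\nabla f_\ep\|_w$ is bounded. The average $m_\ep=f_\ep*\eta_\ep$ is well defined and smooth, because $w$ dominates a translate of $\eta_\ep$. Jensen's inequality gives $\|m_\ep\|_\mu\le\|f_\ep\|_w$ and $\|\bm\nabla m_\ep\|_\mu\le\|\bm\nabla f_\ep\|_w$. The Gaussian Poincar\'e inequality \cite{BGL} states that the variance of a function $\phi$ under $\eta_\ep$ is at most $\ep^2\int|\bm\nabla\phi|^2\eta_\ep$. Applying it to $f_\ep(x+\cdot)$ and integrating in $d\mu(x)$, we get
\[
0\le\|f_\ep\|_w^2-\|m_\ep\|_\mu^2\le\ep^2\|\bm\nabla f_\ep\|_w^2 .
\]
Along a subsequence, $m_\ep\to f$ uniformly on $X$ and weakly in $H^1(X)$, and $\bm Dm_\ep\to\bm\xi$ weakly in $L^2(\mu)$. Then $\|f_\ep\|_w\to\|f\|_\mu$, and on each segment the tangential component of $\bm\xi$ is $D_sf$.

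Test the equation for $f_\ep$ against $g\in C_c^\infty$. Each term containing $f_\ep$ is a bounded multiple of an integral
\[
\iint a(x+y)\,\theta(x)\,\phi_\ep(x+y)\,\eta_\ep(y)\,dy\,d\mu(x),
\]
where $a$ is a fixed Lipschitz function, $\theta$ is $1$ or $v$, and $\phi_\ep$ is $f_\ep$ or one of its first derivatives. By the Cauchy--Schwarz inequality, replacing $a(x+y)$ by $a(x)$ costs $O(\ep)$. In the limit,
\begin{equation}\label{weak}
\int\Big[(\widetilde{\bm D}g)^\dagger\cdot\bm\xi+g^\dagger(U+v-z)f-g^\dagger F\Big]d\mu=0 .
\end{equation}
Choose $g$ supported near an interior point of a segment, vanishing on the segment, and with arbitrary normal derivative. Then (\ref{weak}) shows that the normal components of $\bm\xi$ vanish. Next choose $g=\delta\,\phi((x-x_k)/\delta)$ with $\phi\in C_c^\infty$. As $\delta\to0$, dominated convergence leaves only $\bm\nabla\phi(0)^\dagger\cdot\bm\xi(x_k)=0$, so $\bm\xi(x_k)=0$. The first term of (\ref{weak}) is therefore the first term of (\ref{wire}). Functions on $X$ that are smooth on the segments and constant near the vertices extend to $C_c^\infty(\R^3)$, and they are dense in $H^1(X)$. This proves the claim.

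\emph{Step 5: eigenvalues.} Take a small circle around $\lambda$ that avoids the spectrum of $H_X$. Step 4 with $F=0$ and $\|f_\ep\|_w=1$ shows that $H_\ep-z$ is bounded below, uniformly for $z$ on the circle and small $\ep$. As the resolvent of $H_\ep$ is compact, $(H_\ep-z)^{-1}$ exists and is uniformly bounded there.

Suppose that $H_\ep$ had no eigenvalue inside the circle along a sequence $\ep\to0$. By the maximum principle, $(H_\ep-\lambda)^{-1}$ would be uniformly bounded. By Step 4, the range of $H_X-\lambda$ would then contain $F|_X$ for all $F\in C_c^\infty$, and would be dense. This is impossible for a Fredholm operator of index zero with non-zero kernel. Hence the traps $V_\ep$ have eigenvalues arbitrarily close to $\lambda$.
\end{proof}

A network with one site and no links gives the special case
\begin{equation}\label{one}
\im\,\mathrm{spec}\,U(x)\subset\Sigma\qquad\mbox{for every }x .
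\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) follows from the two lemmas.

For the other parts, we first observe that if a weight $G\ge0$ on $E$ satisfies $Q=\gamma G-S_G\ge0$, then $\ker G$ is zero or a subsystem. Invariance under transport is clear. If $f\in\ker G$, then $Q(f,f)=0$. Since $Q\ge0$, this implies $0=Q(g,f)=-G(g,Uf)/2i$ for all $g\in E(x)$, and so $Uf\in\ker G$.

(b) Assume that the weights exist. Given a mode $\psi$, choose a subsystem of least dimension that contains its values, and let $G$ be the corresponding weight. By the observation, $\ker G$ does not contain all the values of $\psi$. Thus $\int G(\psi,\psi)\,dx>0$, and (\ref{bal}) shows that the rate is at most $\gamma$.

Conversely, let $\sup\Sigma\le\gamma<\gamma'$ and fix a subsystem $E$. Part (a) gives a non-zero weight with $S_G\le\gamma'G$. For $f\in E(x)$, put $f(t)=e^{-t(iU(x)+\gamma')}f$. By (\ref{one}), $f(t)\to0$ as $t\to\infty$, while
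\[
\frac{d}{dt}\,G\big(f(t),f(t)\big)=2\big(S_G-\gamma'G\big)\big(f(t),f(t)\big)\le0 .
\]
Hence $G\ge0$. Normalize $G$ in the finite dimensional space of weights, and take a limit point as $\gamma'\downarrow\gamma$.

(c) If the weights exist, the first argument in (b) shows that every rate is zero. Conversely, let $\Sigma=\{0\}$, and take $G\ge0$ with $S_G\le0$ from (b). The matrix $U(x)$ induces an operator $U'$ on $E(x)/\ker G$, whose eigenvalues are real by (\ref{one}). In a $G$-orthonormal basis, $S_G$ is represented by $\im U'$. This matrix is non-positive and has zero trace, so it vanishes.

(d) Irreducibility forces $\ker G=0$, and then (\ref{minimax}) restates (b).
\end{proof}

For irreducible potentials, the theorem has two further consequences. First, suppose that each trap admits some conserved norm on regular states, which may be non-local and may depend on the trap. Then all rates vanish, so one positive \emph{local} density is conserved in all traps. Second, $\bm R_G$ and $S_G$ do not change when real multiples of the identity are added to $\bm A$ and $U$. So a bound $\gamma$ on the rates in static traps gives a weight $G>0$ with $\int\rho_G(t)\,dx\le e^{2\gamma t}\int\rho_G(0)\,dx$ for $t\ge0$, for regular solutions in any real time dependent electromagnetic field.

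\begin{corollary}\label{scalar}
Let $N=1$. If $\bm\nabla\times\im\bm A$ does not vanish identically, then $\Sigma=\R$. Otherwise
\[
\Sigma=[\,\inf\im U,\ \sup\im U\,].
\]
\end{corollary}

\begin{proof}
Weights solve $\bm\nabla G=2G\im\bm A$. A non-zero solution exists exactly when $\im\bm A=\bm\nabla\chi$, and it is a multiple of $e^{2\chi}$. If there is none, Theorem~\ref{main}(a) gives $\Sigma=\R$. Otherwise (\ref{bal}) shows that each rate is an average of $\im U$, and (\ref{one}) gives the reverse inclusion.
\end{proof}

Thus an imaginary magnetic field, however weak, produces arbitrarily fast growth in suitable traps. No bounded absorbing potential can prevent this.

\paragraph{CLASSICAL LIMIT} As in \cite{G25}, this term refers to the Ehrenfest relations. Multiplying (\ref{cont}) by the position $\bm r$ and integrating, we get
\begin{equation}\label{ehr}
\frac{d}{dt}\langle\bm r\rangle_G=2\langle\bm\Pi\rangle_G+\int\bm r\,\mathsf g_G\,dx ,
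\end{equation}
where the factor $2$ is $1/m$. The last term vanishes for all states if and only if $\bm R_G=0$ and $S_G=0$. For necessity, replace $\psi\in C_c^\infty$ by $e^{i\bm k\cdot\bm r}\psi$. The part linear in $\bm k$ gives $\int x_l\,\psi^\dagger\bm R_G\psi\,dx=0$ for all $\psi$, so $\bm R_G=0$. The remaining part then gives $S_G=0$.

We call such a $G$ \emph{conservative}. By Theorem~\ref{main}, irreducible potentials satisfy the classical relation between velocity and momentum, for some positive density, exactly when every mode in every trap is stationary. For $N=1$ this means $\im U=0$ and $\bm\nabla\times\im\bm A=0$.

\paragraph{EXPECTATION VALUES DYNAMICS} Let $\mathcal O$ be a real-linear differential operator whose coefficients and their derivatives grow at most exponentially. Differentiating (\ref{expv}) gives
\begin{equation}\label{heis}
\frac{d}{dt}\langle\mathcal O\rangle_G=\big\langle[iH,\mathcal O]+\partial_t\mathcal O\big\rangle_G+\mathcal E_G[\mathcal O],\qquad
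\mathcal E_G[\mathcal O]=2\re\int\psi^\dagger\im(GH)\,\mathcal O\psi\,dx .
\end{equation}
Using $\bm\Pi^\dagger G=G\bm\Pi-i\bm R_G$ twice, we find
\begin{equation}\label{imGH}
\im(GH)=S_G+\tfrac12\big(\bm R_G\cdot\bm\Pi+\bm\Pi^\dagger\cdot\bm R_G\big).
\end{equation}
For $G=1$, the term $\mathcal E_G$ is the familiar correction of non-hermitian dynamics \cite{DTM,GHK}. The commutator law is applied without it in \cite{G25}, but the example $\mathcal O=1$, $\bm A=0$, $U=i$ shows that it is needed. By (\ref{imGH}) and the previous paragraph, $\mathcal E_G$ vanishes for all operators and states exactly when $G$ is conservative.

\paragraph{LORENTZ FORCE} We have $[\Pi_k,\Pi_l]=i\epsilon_{klm}\mathcal B_m$ with $\bm{\mathcal B}=\bm\nabla\times\bm A-i\bm A\times\bm A$. Also, $i[\bm\Pi,Y]=\bm\nabla Y-i[\bm A,Y]$ for any matrix function $Y$. Hence (\ref{heis}) gives
\begin{equation}\label{lor}
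\frac{d}{dt}\langle\bm\Pi\rangle_G=\langle\bm{\mathcal F}\rangle_G+\mathcal E_G[\bm\Pi],\qquad
\bm{\mathcal F}=\bm\Pi\times\bm{\mathcal B}-\bm{\mathcal B}\times\bm\Pi-\bm\nabla(U+V)+i[\bm A,U].
\end{equation}
For conservative $G$ this is the usual force law in a gauge field \cite{Wong}, although the potentials are not hermitian.

\paragraph{VIRIAL THEOREM} Let $\bm z(\bm r)$ be a generalized position operator, which may be matrix valued. The same commutators give $[iH,z_k]=\dot z_k$, where
\[
\dot z_k=\sum_l\big\{\Pi_l,\ \partial_lz_k-i[A_l,z_k]\big\}+i[U,z_k]
\]
and the braces denote the anticommutator. Therefore
\begin{equation}\label{vir}
\frac{d}{dt}\langle\bm z\cdot\bm\Pi\rangle_G=\big\langle\dot{\bm z}\cdot\bm\Pi+\bm z\cdot\bm{\mathcal F}\big\rangle_G+\mathcal E_G[\bm z\cdot\bm\Pi].
\end{equation}
For $\bm z=\bm r$ and a mode of rate $\gamma$, this becomes
\begin{equation}\label{virmode}
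\big\langle2\Pi^2+\bm r\cdot\bm{\mathcal F}\big\rangle_G=2\gamma\langle\bm r\cdot\bm\Pi\rangle_G-\mathcal E_G[\bm r\cdot\bm\Pi].
\end{equation}
The right hand side vanishes if $G$ is positive and conservative. If irreducible potentials have no such $G$, the stationarity assumed in the usual Virial theorem fails for some mode in some trap.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{LEFT QUATERNIONIC SOLUTION}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The wave function $\Psi$ and the potentials are now quaternionic. We write $\bm{\mathrm A}=\bm{\mathcal A}_1+\bm{\mathcal A}_2j$ and $\mathcal U=U_1+U_2j$ with complex components, where $ij=-ji$.

\paragraph{LEFT QUATERNIONIC DYNAMICS} The left equation is
\begin{equation}\label{L}
i\partial_t\Psi=\big(\mathcal P_L^2+\mathcal U+V\big)\Psi,\qquad \bm{\mathcal P}_L=-i\bm\nabla-\bm{\mathrm A}.
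\end{equation}
In this section $H$, $\bm\Pi$ and $\bm{\mathcal F}$ denote the operators of Section~\ref{CS} for $N=1$, $\bm A=\bm{\mathcal A}_1$ and $U=U_1-|\bm{\mathcal A}_2|^2$. Since $\bm{\mathcal A}_2j$ anticommutes with $i$, the first order terms containing it cancel in $\mathcal P_L^2$, and (\ref{L}) becomes
\begin{equation}\label{L2}
i\partial_t\Psi=(H+Wj)\Psi,\qquad W=U_2+i\bm\nabla\cdot\bm{\mathcal A}_2+2(\re\bm{\mathcal A}_1)\cdot\bm{\mathcal A}_2 .
\end{equation}
The combinations $U$ and $W$ also appear in the left Virial theorem of \cite{G25}. A mode is a solution $\Psi(x)e^{-i\lambda t}$, with the complex factor on the right. Writing $\Psi=f+jg$, its equation is
\begin{equation}\label{block}
\begin{pmatrix}H&-W\\-\overline W&-\overline H\end{pmatrix}\begin{pmatrix}f\\ g\end{pmatrix}=\lambda\begin{pmatrix}f\\ g\end{pmatrix},
\end{equation}
where $\overline H$ has the conjugate coefficients. After changing the sign of the second row, the argument of Section~\ref{CS} shows that modes are regular. Let $\Sigma_L$ be the closure of the set of their rates over all traps.

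\paragraph{LEFT CONTINUITY EQUATION} Let $G$ be a real scalar function. The operator $H$ acts separately on the components of $\Psi=\psi_1+\psi_2j$. The remaining term of $\partial_t\Psi$ is $-\Omega\Psi$, where $\Omega=iWj$ is an imaginary quaternion, so $\re(\overline\Psi\Omega\Psi)=0$. Thus $\rho_G=G|\Psi|^2$ and $\bm J_G=2G\re(\overline\Psi\,\bm\Pi\Psi)$ satisfy
\begin{equation}\label{Lcont}
\partial_t\rho_G+\bm\nabla\cdot\bm J_G=2(\im U_1)\,\rho_G+2\big(\bm\nabla G-2G\im\bm{\mathcal A}_1\big)\cdot\re\big(\overline\Psi\,\bm\Pi\Psi\big).
\end{equation}

\paragraph{LEFT NON-STATIONARY STATES} The set of rates does not depend on $\bm{\mathcal A}_2$ or $U_2$.

\begin{theorem}\label{left}
If $\bm\nabla\times\im\bm{\mathcal A}_1$ does not vanish identically, then $\Sigma_L=\R$. Otherwise
\[
\Sigma_L=[\,\inf\im U_1,\ \sup\im U_1\,].
\]
\end{theorem}

\begin{proof}
If $\im\bm{\mathcal A}_1=\bm\nabla\chi$, then (\ref{Lcont}) with $G=e^{2\chi}$ shows that each rate is an average of $\im U_1$. By Corollary~\ref{scalar}, it remains to prove that $\im\lambda\in\Sigma_L$ for each eigenvalue $\lambda$ of $H$.

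Replace $V$ by $V+c$ in (\ref{block}) and subtract $c$ from the whole operator. The only resulting change is that $\overline H$ becomes $\overline H+2c$. Let $z$ lie on a small circle around $\lambda$ that avoids the spectrum of $H$. By sectoriality, $\|(\overline H+2c+z)^{-1}\|=O(1/c)$ as $c\to+\infty$. The Schur complement
\[
H-z+W(\overline H+2c+z)^{-1}\overline W
\]
is therefore invertible for large $c$. The resolvent of the block operator is compact, and it converges in norm to $(H-z)^{-1}\oplus0$, uniformly on the circle. Its Riesz projection is then non-zero for large $c$, so it has an eigenvalue inside the circle.
\end{proof}

\paragraph{LEFT CLASSICAL LIMIT} Equation (\ref{Lcont}) gives (\ref{ehr}) again. For some $G>0$, the relation $d\langle\bm r\rangle_G/dt=2\langle\bm{\mathcal P}_L\rangle_G$ therefore holds for all states if and only if $\im U_1=0$ and $\bm\nabla\times\im\bm{\mathcal A}_1=0$. By Theorem~\ref{left}, this is the condition $\Sigma_L=\{0\}$. We have used $\langle\bm{\mathcal P}_L\rangle_G=\langle\bm\Pi\rangle_G$, which holds because multiplication by an imaginary quaternion has zero expectation value.

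\paragraph{LEFT EXPECTATION VALUES DYNAMICS} The operator $\Omega$ is antisymmetric in the real Hilbert space and commutes with $G$. Consequently
\begin{equation}\label{Lheis}
\frac{d}{dt}\langle\mathcal O\rangle_G=\big\langle[iH+\Omega,\mathcal O]+\partial_t\mathcal O\big\rangle_G+\mathcal E_G[\mathcal O],
\end{equation}
with $\mathcal E_G$ given by (\ref{heis}) and (\ref{imGH}). No projection of $\mathcal O$ on its complex part is needed.

\paragraph{LEFT QUATERNIONIC LORENTZ FORCE} We have $[\Omega,\bm\Pi]=-2Wj\bm\nabla-(\bm\nabla W)j-[\Omega,\bm{\mathcal A}_1]$. The last two terms are imaginary quaternions, and so
\begin{equation}\label{Llor}
\frac{d}{dt}\langle\bm{\mathcal P}_L\rangle_G=\langle\bm{\mathcal F}\rangle_G-2\langle Wj\bm\nabla\rangle_G+\mathcal E_G[\bm\Pi].
\end{equation}
For positive conservative $G$, the usual force law holds for all states if and only if $W\equiv0$. Indeed, suppose that $W(x_0)\ne0$ and put $n=W(x_0)j$. Take $\Psi=\phi\,e^{nx_1}$, where $\phi\neq0$ is real and supported close to $x_0$. Then
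\[
\langle Wj\partial_1\rangle_G=\int G\phi^2\re(Wjn)\,dx<0 .
\]
For real $\bm{\mathcal A}_1$ and $U_1$, the generator $iH+\Omega$ is anti-hermitian, and this term is the violation of the Ehrenfest theorem discussed in \cite{Adler}. The real inner product does not remove it.

\paragraph{LEFT VIRIAL THEOREM} Since $\Omega$ commutes with $\bm r$, equation (\ref{Lheis}) gives
\begin{equation}
\frac{d}{dt}\langle\bm r\cdot\bm{\mathcal P}_L\rangle_G=\big\langle2\Pi^2+\bm r\cdot\bm{\mathcal F}-2Wj\,\bm r\cdot\bm\nabla\big\rangle_G+\mathcal E_G[\bm r\cdot\bm\Pi].
\end{equation}
If $\Sigma_L=\{0\}$ and $G=e^{2\chi}$, the expectation value on the right vanishes for every mode.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{RIGHT QUATERNIONIC SOLUTION}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now split the potentials into real and imaginary quaternions, $\bm{\mathrm A}=\bm a+\bm\alpha$ and $\mathcal U=u_0+u$. Imaginary quaternions multiply according to $hu=-(h,u)+h\wedge u$, with the scalar and vector products of $\R^3$.

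\paragraph{RIGHT QUATERNIONIC DYNAMICS} With the notation $I\Psi=\Psi i$, the right equation is
\begin{equation}\label{Rw}
I\partial_t\Psi=\mathcal H_R\Psi,\qquad \mathcal H_R=\mathcal P_R^2+\mathcal U+V,\qquad \bm{\mathcal P}_R=-I\bm\nabla-\bm{\mathrm A}.
\end{equation}
The complex structure $I$ identifies the quaternions with $\C^2$. Left multiplication by $q$ is complex linear, and its adjoint is left multiplication by $\bar q$. Thus (\ref{Rw}) is a case of (\ref{wave}) with $N=2$, and we denote its set of rates by $\Sigma_R$. The eigenvalues of $\mathcal U$ are $u_0\pm i|u|$, so (\ref{one}) gives
\begin{equation}\label{Rone}
\{\gamma:\ \inf|u|\le|\gamma|\le\sup|u|\}\subset\Sigma_R .
\end{equation}

\paragraph{RIGHT CONTINUITY EQUATION} Every hermitian $2\times2$ matrix can be written as $G=h_0-Ih$, with $h_0$ real and $h$ imaginary. Its eigenvalues are $h_0\pm|h|$, and its density is
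\begin{equation}\label{Rrho}
\rho_G=h_0|\Psi|^2-\re\big(\overline\Psi\,h\,\Psi\, i\big).
\end{equation}
For imaginary $q$ we have $\im(Gq)=(Gq+qG)/2I=(h,q)-Ih_0q$. The weights on $\C^2$ are therefore the solutions of
\begin{equation}\label{boost}
\partial_kh_0=2(h,\alpha_k),\qquad \partial_kh=2h_0\alpha_k ,
\end{equation}
and their sources are $S_G=(h,u)-Ih_0u$. These equations describe infinitesimal Lorentz boosts of the four-vector $(h_0,h)$, so $\kappa=h_0^2-|h|^2$ is constant. Moreover,
\begin{equation}\label{det}
\det(\gamma G-S_G)=\big(\gamma h_0-(h,u)\big)^2-|\gamma h-h_0u|^2=\kappa\big(\gamma^2-|u|^2\big)-|h\wedge u|^2 .
\end{equation}

\paragraph{RIGHT NON-STATIONARY STATES} Call a non-zero solution of (\ref{boost}) \emph{admissible} if $\kappa\ne0$, or if $\kappa=0$ and $h\wedge u\equiv0$. For such a solution put
\[
\nu_G(x)=|u|^2+\frac{|h\wedge u|^2}{\kappa},
\]
omitting the second term when $\kappa=0$. Define $\Gamma_\pm\ge0$ by
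\begin{equation}
\Gamma_+^2=\inf_{\kappa\ge0}\ \sup_x\,\nu_G(x),\qquad
\Gamma_-^2=\max\Big\{0,\ \sup_{\kappa\le0}\ \inf_x\,\nu_G(x)\Big\}.
\end{equation}
The outer extrema run over admissible solutions, with $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$. These solutions lie in a space of dimension at most four. Clearly $\Gamma_-\le\inf|u|\le\sup|u|\le\Gamma_+$.

\begin{theorem}\label{right}
$\Sigma_R=\{\gamma\in\R:\ \Gamma_-\le|\gamma|\le\Gamma_+\}$.
\end{theorem}

\begin{proof}
Suppose first that there is an admissible solution with $\kappa=0$. Then $\Gamma_-=\inf|u|$ and $\Gamma_+=\sup|u|$, so (\ref{Rone}) is one of the required inclusions. We may assume that $h_0=|h|>0$, and write $u=sh/h_0$ with a continuous real function $s$. Then $G\ge0$ and $S_G=sG$. If $\rho_G$ does not vanish identically for a mode, (\ref{bal}) shows that its rate is an average of $s$.

Otherwise the mode takes values in $E=\ker G$. On $E$ we have $Ih=h_0$, hence $u=-Is$, so $E$ is a subsystem. For $f\in E$, the identity $\{I\alpha_k,Ih\}=2(h,\alpha_k)$ gives $f^\dagger I\alpha_kf=(h,\alpha_k)|f|^2/h_0$. When $f$ is transported in the $k$-th direction, the derivative of $\log|f|^2$ is therefore $2(h,\alpha_k)/h_0=\partial_k\log h_0$. So $|f|^2/h_0$ is a positive weight on $E$, and (\ref{bal}) shows that the rate is an average of $-s$. Since the range of $s$ is an interval and $|s|=|u|$, both alternatives give $\inf|u|\le|\gamma|\le\sup|u|$.

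Now suppose that there is no admissible solution with $\kappa=0$. Let $\gamma$ be the rate of a mode, and let $G$ be admissible. If the determinant (\ref{det}), which equals $\kappa(\gamma^2-\nu_G)$, were positive everywhere, then $\gamma G-S_G$ would be definite with a constant sign. This contradicts (\ref{bal}). Hence $\gamma^2\le\sup\nu_G$ if $\kappa>0$, and $\gamma^2\ge\inf\nu_G$ if $\kappa<0$. It follows that $\Gamma_-\le|\gamma|\le\Gamma_+$.

Conversely, let $\gamma\notin\Sigma_R$. Theorem~\ref{main}(a) gives a non-zero weight for which (\ref{det}) is non-negative everywhere. If $\kappa=0$, this weight would be admissible, which has been excluded. If $\kappa>0$, then $|\gamma|\ge\Gamma_+$. If $\kappa<0$, then $|\gamma|\le\Gamma_-$. So $\Sigma_R$ contains every $\gamma$ with $\Gamma_-<|\gamma|<\Gamma_+$. We conclude by taking the closure if $\Gamma_-<\Gamma_+$, and by (\ref{Rone}) if $\Gamma_-=\Gamma_+$.
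\end{proof}

In particular, $\Sigma_R$ is symmetric. If some trap has a decaying mode, then some trap has a growing one, so the right equation is never purely dissipative. Unlike $\Sigma_L$, the set $\Sigma_R$ can also be disconnected. For example, $\bm\alpha=0$ and a constant $u$ give $\Sigma_R=\{\pm|u|\}$.

\paragraph{RIGHT CLASSICAL LIMIT} We can now list all conservative potentials.

\begin{corollary}\label{class}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Every mode in every trap is stationary.
\item[(ii)] For some non-zero $G\ge0$, the relation $d\langle\bm r\rangle_G/dt=2\langle\bm{\mathcal P}_R\rangle_G$ holds for all states.
\item[(iii)] $\mathcal U$ is real, and there are $\kappa\in\{0,1\}$ and a smooth imaginary function $h$, without zeros if $\kappa=0$, such that
\begin{equation}\label{family}
\bm\alpha=\frac{\bm\nabla h}{2\sqrt{\kappa+|h|^2}} .
\end{equation}
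\end{enumerate}
In this case the density (\ref{Rrho}) with $h_0=\sqrt{\kappa+|h|^2}$ is conserved, and it is positive definite when $\kappa=1$. If $\mathcal U$ is real and $\bm\alpha$ is not of the form (\ref{family}), then $\Sigma_R=\R$.
\end{corollary}

\begin{proof}
By Theorem~\ref{right}, (i) holds exactly when $u=0$ and (\ref{boost}) has a non-zero solution with $\kappa\ge0$. Rescaling this solution gives $\kappa\in\{0,1\}$, $h_0>0$ and (\ref{family}). Conversely, (\ref{family}) implies both equations (\ref{boost}) for $h_0=\sqrt{\kappa+|h|^2}$. Thus (i) and (iii) are equivalent, and they imply (ii) by (\ref{ehr}).

If (ii) holds, then $G$ is conservative. Being a non-zero weight with $G\ge0$, it has $h_0>0$ and $\kappa\ge0$, and $S_G=0$ forces $u=0$. This gives (i). Under the hypothesis of the last statement, $\Gamma_-=0$ and $\Gamma_+=\infty$.
\end{proof}

Two examples show how different the quaternionic equations are. Let $\bm\tau=(i,j,ij)$ and $\mathcal U=0$. Then
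\begin{equation}\label{ex}
\bm{\mathrm A}=\frac{\bm\tau}{2\sqrt{1+r^2}}:\quad\Sigma_L=\R,\ \ \Sigma_R=\{0\};
\qquad\qquad
\bm{\mathrm A}=\bm\tau:\quad\Sigma_L=\{0\},\ \ \Sigma_R=\R .
\end{equation}
The values of $\Sigma_L$ follow from Theorem~\ref{left}. The first potential is (\ref{family}) with $\kappa=1$ and $h=\bm r\cdot\bm\tau$. For the second one, equality of mixed derivatives in (\ref{boost}) requires $(h,\tau_k)\tau_l=(h,\tau_l)\tau_k$. Hence $h=0$ and $h_0=0$, so there is no non-zero weight.

\paragraph{RIGHT EXPECTATION VALUES DYNAMICS} Equation (\ref{heis}) holds with $I\mathcal H_R$ in place of $iH$. For $G=1$, the correction is generated by
\begin{equation}
\im\mathcal H_R=2\bm\alpha\cdot\bm\nabla+(\bm\nabla\cdot\bm\alpha)-I\big(2\bm a\cdot\bm\alpha+u\big).
\end{equation}
With the expectation value of \cite{G25}, the pure commutator law therefore holds for all operators only if both potentials are real. With the density (\ref{Rrho}), the law
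\begin{equation}
\frac{d}{dt}\langle\mathcal O\rangle_G=\big\langle[I\mathcal H_R,\mathcal O]+\partial_t\mathcal O\big\rangle_G
\end{equation}
holds for all the potentials of Corollary~\ref{class}. For other potentials it holds for no non-zero $G\ge0$.

\paragraph{RIGHT QUATERNIONIC LORENTZ FORCE} The general law is (\ref{lor}), with $\bm{\mathcal B}=\bm\nabla\times\bm{\mathrm A}-I\bm{\mathrm A}\times\bm{\mathrm A}$. In the conservative case it reduces to
\begin{equation}\label{Rlor}
\frac{d}{dt}\langle\bm{\mathcal P}_R\rangle_G=\big\langle\bm{\mathcal P}_R\times\bm{\mathcal B}-\bm{\mathcal B}\times\bm{\mathcal P}_R-\bm\nabla(u_0+V)\big\rangle_G .
\end{equation}
By (\ref{boost}) we have $\partial_k(h_0\alpha_l)=\partial_l(h_0\alpha_k)$. For cyclic $(k,l,m)$, this yields
\begin{equation}
\mathcal B_m=(\bm\nabla\times\bm a)_m+2\Big(\frac{h\wedge c_m}{h_0}-Ic_m\Big),\qquad c_m=\frac{\partial_kh\wedge\partial_lh}{4h_0^2}.
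\end{equation}
The traceless part of $\bm{\mathcal B}$ is non-zero wherever the differential of $h$ has rank at least two, as it does in the first example of (\ref{ex}). A local invertible change of $\Psi$ only conjugates $\bm{\mathcal B}$, so it cannot remove $\bm\alpha$. In contrast with the complex case, a conservative imaginary vector potential can thus exert a force.

The geometry behind this field is known from another setting. By (\ref{boost}), $-2I\bm\alpha$ is the symmetric logarithmic derivative of $G$, which defines Uhlmann's parallel transport of mixed states \cite{Uhl}. Its holonomy for two components is the Thomas rotation \cite{Lev}.

\paragraph{RIGHT VIRIAL THEOREM} The quaternionic position operator of \cite{G25} is a matrix function on $\C^2$, so (\ref{vir}) applies to it for all potentials. For the conservative family, (\ref{virmode}) shows that every mode in every trap satisfies
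\begin{equation}
2\big\langle\mathcal P_R^2\big\rangle_G=\big\langle\bm r\cdot\bm\nabla(u_0+V)\big\rangle_G-\big\langle\bm r\cdot\big(\bm{\mathcal P}_R\times\bm{\mathcal B}-\bm{\mathcal B}\times\bm{\mathcal P}_R\big)\big\rangle_G .
\end{equation}
The left hand side equals $2\sum_k\int G(\mathcal P_{Rk}\Psi,\mathcal P_{Rk}\Psi)\,dx$. The kinetic energy is therefore non-negative, as in the hermitian theory.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{CONCLUSION}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have proved that continuity equations determine the largest growth rate that non-hermitian potentials can produce in real traps, and we have found the closed set of rates of each wave equation of real Hilbert space quantum mechanics. For each of the three equations there are two possibilities. Either a non-negative local density removes the source terms, or some real trap contains a mode that grows or decays exponentially. In the first case the expectation values obey the pure commutator law. The Lorentz force and the Virial theorem then take their usual form, apart from the term generated by $W$ in the left equation.

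Several questions remain. For general matrix potentials we have determined $\sup\Sigma$, but Theorem~\ref{main}(a) gives only a necessary condition for a gap in $\Sigma$. Lemma~\ref{ana} uses three dimensions to separate the links, so planar systems need another argument. Unbounded potentials and the well-posedness of the initial value problem have not been treated. It would also be useful to know how deep a trap must be in order to reach a given rate.

\end{document}
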